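\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathbb{R}_{\mathsf c}}
\newcommand{\Rd}{\mathbb{R}_{\mathsf d}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\Cond}{\mathbb{P}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\thB}{\ensuremath{\mathsf{B}}}
\newcommand{\thT}{\ensuremath{\mathsf{T}}}
\newcommand{\thZ}{\ensuremath{\mathsf{Z}}}
\newcommand{\thML}{\ensuremath{\mathsf{ML}}}
\newcommand{\trunc}[1]{\lVert #1\rVert}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Tarski}{\mathsf{Tarski}}

\begin{document}

\title{Countable Choice, Eliminated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{The Partiality Monad Is Closed under\\the Operations That Choice Defines}
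\institute{}
\maketitle

\begin{abstract}
With countable choice, the quotiented delay monad is a good type of partial
elements, and the quotiented Cauchy sequences form a complete field. Without
choice one can use two quotient inductive-inductive types instead. Each is
built to support one operation that would otherwise need choice: taking the
limit of a sequence.

We prove that they support all such operations. Every operation on partial
functions, or on sequences of reals, that can be defined in predicative set
theory with universes and dependent choice has a choice-free counterpart on
the corresponding inductive type. The operation may carry an almost negative
precondition. The counterpart has every arithmetical property that can be
proved of the original, so choice can be removed from proofs of unique
existence with arithmetical specifications. The two types are the smallest
for which this holds.
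\end{abstract}

\section{Introduction}

Constructive mathematics often introduces an object through a sequence that
approximates it. A real number is given by a Cauchy sequence of rationals. A
partial computation is given by an element of Capretta's delay monad
$\mathrm D(A)$~\cite{capretta}, which is in effect a sequence of attempts to
produce a value. Different sequences can describe the same object, so one
passes to a quotient.

From then on countable choice is hard to avoid, because a sequence of
equivalence classes does not come with a sequence of representatives. Chapman
et al.~\cite{cuv} use it to show that the quotient $\mathrm D(A)/{\sim}$ by
weak bisimilarity is a monad and gives free $\omega$-cpos. Escard\'o and
Knapp~\cite{ek} show that just composing such partial functions amounts to a
choice principle. Lubarsky~\cite{lubarsky} shows that without choice the
quotiented Cauchy sequences need not be complete.

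A quotient inductive-inductive type (QIIT) gets around this by making the
missing limit a constructor. The HoTT book~\cite{hott} defines a type $\Rc$
of reals in this way. Altenkirch, Danielsson and Kraus~\cite{adk} define the
partiality monad $A_\bot$ in this way, and prove that it agrees with
$\mathrm D(A)/{\sim}$ if countable choice holds.

This repairs one use of choice and leaves open how far the repair goes. Other
uses have been removed one at a time. For instance, Altenkirch et al.\ define
a sign test on the quotiented reals, and Gilbert~\cite{gilbert} needed a
further idea to define it on $\Rc$. De Jong et al.~\cite{brouwer} use
$\mathbf 1_\bot$ to avoid choice in their study of semidecidability. The same
holds for the wider programme of doing Bishop's analysis without countable
choice~\cite{richman-fta,richman-spreads}, where Schuster~\cite{schuster} has
stressed that choice tends to be dispensable when the object being
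constructed is unique.

Here we give a general answer. Take any function $F$ from partial functions
to partial functions, or from sequences of reals to sequences of reals, that
can be defined in constructive set theory with universes and dependent
choice. We construct a function $\widehat F$, its \emph{twin}, and prove the
following without choice.
\begin{itemize}
\item The twin acts on $\N\to\N_\bot$, respectively $\N\to\Rc$
  (Theorems~\ref{thm:partial} and~\ref{thm:reals}).
\item It has every arithmetical property that can be proved of $F$ with
  choice (Theorem~\ref{thm:main}). A property may involve several such
  functions, with any nesting of quantifiers over numbers.
\item No smaller type of partial elements, or of reals, is closed under all
  twins.
\end{itemize}
The function $F$ may have an almost negative precondition. With an arbitrary
arithmetical precondition the second claim still holds, for propositionally
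defined partial functions and for Dedekind reals. In particular, choice can
be removed from every proof of unique existence that has an arithmetical
specification (Corollary~\ref{cor:unique}).

A definition that uses choice yields a program that works on representatives.
The difficulty is that an element of a QIIT may have no representative at
all. We add one by forcing, run the program on it, and show that the output
does not depend on what was added. A separate argument then shows that the
output lies in the QIIT.

The closest earlier work is Goodman's theorem that choice in finite types is
conservative over Heyting arithmetic~\cite{goodman}. We take the combination
of forcing and realisability from Beeson's proof of it~\cite{beeson}; see
also van den Berg and van Slooten~\cite{bs}. Frittaion and Rathjen~\cite{fr}
state a corresponding result for $\mathsf{IZF}$, and Friedman and
\v{S}\v{c}edrov~\cite{fs} analyse the arithmetical theorems of intuitionistic
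set theories. These results concern sentences about numbers. What is new here
is that \emph{constructions} are transferred, to arguments on which the
originals are not even defined, and that the QIITs are closed under the
result. Other ideas that we borrow are generic enumerations~\cite{jt}, the
Myhill--Shepherdson theorem~\cite{ms}, and Allen's model of type
theory~\cite{allen}. Derived rules of continuity~\cite{bm} are related in
spirit.

Section~\ref{sec:background} describes the theories involved. The elimination
theorem is proved in Sect.~\ref{sec:elimination}. In Sect.~\ref{sec:qiits} we
relate it to the two QIITs, and show that $\Rc$ can be smaller than the type
of Dedekind reals with cuts in $\mathbf 1_\bot$.
Section~\ref{sec:applications} gives applications, and
Sect.~\ref{sec:discussion} discusses the limits of the result. The proofs
have not been formalised.

\section{Background: Theories with and without Choice}\label{sec:background}

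Our conclusions are proved in a weak type theory \thB. It is intensional
Martin-L\"of type theory with inductive families, cumulative universes
$\Univ_0,\Univ_1,\dots$, function extensionality, and propositional
truncation $\trunc{-}$. We write $\Prop$ for the type of propositions in
$\Univ_0$. The theory \thT\ adds propositional extensionality and the QIITs
$A_\bot$~\cite{adk} and $\Rc$~\cite[Sect.~11.3]{hott}. Neither theory has a
choice axiom.

Our hypotheses are proved in a set theory \thZ. It is Aczel's
$\mathsf{CZF}^+u_{<\omega}$~\cite{aczel-relating} together with dependent
choice. Thus it extends $\mathsf{CZF}$ with the regular extension axiom,
inaccessible sets $u_0\in u_1\in\cdots$, and dependent choice. Theories of
this kind are a standard home for Bishop's mathematics.

Reading types as sets~\cite{aczel-relating}, \thZ\ also interprets type
theory with universes, W-types, quotients, function extensionality,
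uniqueness of identity proofs and dependent choice. With
$\trunc A:=\{0\mid\exists a\in A\}$ it validates propositional extensionality
in the form that logically equivalent truncations are equal. This provides an
extensional type of propositions and makes quotients effective. So
``definable in \thZ'' includes ``given by a closed term of this type
theory''.

As a tool we use \thML, extensional Martin-L\"of type theory with W-types and
cumulative universes $U_0,U_1,\dots,U_\omega$. The last universe only serves
to build a type of sets. Each derivation mentions finitely many universes.

An \emph{arithmetical} formula has quantifiers over numbers only. It may
contain primitive recursive functions, free function variables $f,g,h$, and
free predicate variables $X,Y,\dots$. In \thB\ we read $\vee$ and $\exists$
with truncation, and predicates range over $\N\to\Prop$. If $\varphi$ has no
predicate variables, then $\varphi^*$ is its reading in \thML\ with $+$ and
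$\Sigma$. We rely on the sets-as-trees
interpretation~\cite{aczel-choice,aczel-inductive,aczel-relating}, surveyed
by Rathjen~\cite{rathjen}:

\begin{theorem}[Aczel]\label{thm:aczel}
Formulas $\Phi$ of \thZ\ can be interpreted as types $\sem\Phi$ of \thML,
with set variables ranging over $V:=\mathsf W_{A:U_\omega}A$ and with
$\forall,\exists,\to,\wedge$ read as $\Pi,\Sigma,\to,\times$, so that
theorems of \thZ\ become inhabited types. Moreover there is a map
$\iota:(\N\to\N)\to V$ such that quantifiers over $\omega^\omega$ are
equivalent to $\Pi$ and $\Sigma$ over $\N\to\N$, and
$\sem{\varphi(\iota\vec g)}\leftrightarrow\varphi^*(\vec g)$ for
arithmetical $\varphi$.
\end{theorem}

A formula is \emph{positive} if it is built from equations and atoms $X(t)$
by $\wedge$, $\vee$, $\exists$ and bounded $\forall$. It is \emph{almost
negative} if it is built from positive formulas by $\wedge$, $\to$ and
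$\forall$. Falsity is the equation $0=1$.

We fix a bijective pairing and write $X_n(k):=X(\langle n,k\rangle)$ and
$g_n(k):=g(\langle n,k\rangle)$. Pointwise equivalence of predicates is
written $X\equiv Y$. A function $g$ \emph{enumerates} the predicate
\[ [g](n) \;:=\; \exists k.\ g(k)=n+1 , \]
and predicates of this form are \emph{enumerable}. A finite list
\emph{samples} $X$ if each of its entries is either $0$, or $n+1$ for some
$n$ with $X(n)$. If $s$ samples $[g]$, then the concatenation $s\cdot g$ also
enumerates $[g]$.

Finally we recall the device of Morleyisation. Let $\varphi(\vec X)$ be
arithmetical, without function variables. Number its subformulas, counting
$X(n)$ as one for each of the variables $X$. Let $\code{\chi(\vec n)}$ code
the subformula $\chi$ together with values $\vec n$ for its free number
variables. The \emph{truth set} $\tr_\varphi(\vec X)$ holds of
$\code{\chi(\vec n)}$ exactly if $\chi(\vec X,\vec n)$, and of no other
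number. It is arithmetical, by a finite case distinction.

For any predicate $R$ put $X^R(n):=R\code{X(n)}$. Let $\Tarski_\varphi(R)$ be
the conjunction of the usual truth clauses, one for each subformula, such as
\[ \forall\vec n.\ R\code{\exists k.\,\chi(\vec n,k)}\leftrightarrow
   \exists k.\,R\code{\chi(\vec n,k)}. \]
An atom $X(t)$ is evaluated using $X^R$. The formula $\Tarski_\varphi(R)$ is
almost negative, it holds of $\tr_\varphi(\vec X)$, and it implies
$R\code{\chi(\vec n)}\leftrightarrow\chi(\vec X^R,\vec n)$ for each
subformula $\chi$.

\section{The Elimination Theorem}\label{sec:elimination}

We state the theorem for predicates on $\N$, since both partial functions and
reals can be described by them. We then set up forcing and realisability, and
finally give the proof.

\subsection{Operations and Their Laws}

\begin{definition}
Let $\theta(X)$ be an arithmetical formula. An \emph{operation with domain
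$\theta$} is a formula of \thZ\ that, provably in \thZ, assigns a unique
enumerable $F(X)$ to every enumerable $X$ with $\theta(X)$. A \emph{law} is a
statement
\[ \bigl(\forall n.\ \theta(X_n)\wedge Y_n\equiv F(X_n)\bigr)\to
   \varphi(X,Y,P), \]
where $\varphi$ is arithmetical and $P$ is a further predicate variable. More
generally, a law may have any finite number of such hypotheses, including
none, each with its own operation and its own variables $X,Y$.
\end{definition}

There is no restriction on the formula that defines $F$. A law can speak
about a single argument by using a constant sequence. It can speak about
nested or iterated applications because $\varphi$ may assume, say,
$X_{n+1}\equiv Y_n$.

\begin{theorem}\label{thm:main}
Every operation $F$ has a \emph{twin}, an arithmetical formula
$\widehat F(X)(n)$, such that the following holds. If \thZ\ proves a law for
all enumerable predicates, then \thB\ proves it for all predicates, with each
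operation replaced by its twin. If the domain of $F$ is almost negative, then
$\widehat F$ is positive.
\end{theorem}

Before proving the theorem we record a consequence.

\begin{corollary}\label{cor:unique}
Let $\theta(X)$ and $\psi(X,Y)$ be arithmetical. Suppose \thZ\ proves that
for every enumerable $X$ with $\theta(X)$ there is a unique enumerable $Y$
with $\psi(X,Y)$. Then \thB\ proves that for every $X$ with $\theta(X)$ there
is a $Y$ with $\psi(X,Y)$, unique up to $\equiv$. If $\theta$ is almost
negative, then $Y$ is given by a positive formula in $X$.
\end{corollary}
\begin{proof}
The hypothesis defines an operation $F$. That $F(X)$ satisfies $\psi$ is a
law of $F$, and uniqueness is a law without operations. \qed
\end{proof}

\subsection{Forcing a Predicate to Be Enumerable}\label{sec:forcing}

We work in \thB\ and fix $R:\N\to\Prop$. Let $\Cond$ be the type of lists
that sample $R$, and write $q\geq p$ if $q$ extends $p$. A family
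$D:\Cond\to\Univ_0$ is \emph{dense above $p$} if
$\Pi_{q\geq p}\trunc{\Sigma_{r\geq q}D(r)}$.

\begin{definition}
For $i\geq1$, a \emph{truth value} in $\Omega_i$ is a family
$U:\Cond\to\Univ_i$ equipped with two operations:
\begin{itemize}
\item \emph{monotonicity}: $U(p)\to U(q)$ for $q\geq p$;
\item \emph{gluing}: $\bigl(\Pi_{q\geq p}D(q)\to U(q)\bigr)\to U(p)$ for $D$
  dense above $p$.
\end{itemize}
We say that $p$ \emph{forces} $U$ if we have an element of $U(p)$, and that
$U$ is \emph{valid} if every $p$ forces it.
\end{definition}

The types $U(p)$ need not be propositions, and the operations satisfy no
equations. For this reason we need neither quotients nor choice.

For a monotone family $U$, let $JU$ be the inductive family generated by a
constructor $U(p)\to JU(p)$ and a gluing constructor. It is a truth value,
because a family that is dense above $p$ is dense above every $q\geq p$.
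Induction gives the following \emph{minimality} property for any truth value
$U'$: if $U(q)\to U'(q)$ for all $q\geq p$, then $JU(q)\to U'(q)$ for all
$q\geq p$.

We define $\wedge$ and $\forall$ pointwise, and put
\[ (U\to U')(p):=\Pi_{q\geq p}\,U(q)\to U'(q),\qquad
   \exists x.\,U_x:=J(\lambda p.\,\Sigma_x U_x(p)). \]
Disjunction and falsity are special cases of $\exists$. Quantification over a
type in $\Univ_i$ preserves $\Omega_i$. The rules of many-sorted
intuitionistic logic hold, with arbitrary types as sorts: minimality gives
$\exists$-elimination, and the other rules hold as in a Kripke model.
Induction on $\N$ is inherited from \thB. We call this the \emph{forcing
logic}.

A proposition $P:\Prop$ gives the constant truth value $\lambda p.\,P$. It
admits gluing because a dense family merely has an element above $p$. In this
way we interpret equations between numbers, and predicates from \thB. A
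\emph{function} of the forcing logic is a total and single-valued relation
$\N\to\N\to\Omega_1$.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item (Absoluteness.) An arithmetical formula whose parameters come from
  \thB\ is forced by $p$ if and only if it is true.
\item There is an $h:\N\to\N\to\Omega_1$ for which it is valid that $h$ is a
  function and $[h]\equiv R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is proved by induction on the formula. Only $\exists$ and
$\vee$ need attention, and they are alike. By minimality, if $p$ forces
$\exists n.\,P_n$, then $\trunc{\Sigma_nP_n}$. Conversely, if
$\trunc{\Sigma_nP_n}$, then the constant family $D(q):=\Sigma_nP_n$ is dense,
and we can glue along it.

For the second claim, let ``$h(n)=m$'' be $J$ applied to the family ``$p$ has
an $n$-th entry, and it is $m$''. Totality holds because the lists of length
greater than $n$ are dense. Single-valuedness and $[h](c)\to R(c)$ follow
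from minimality. If $R(c)$, then the lists that contain $c+1$ are dense, so
$[h](c)$ is valid. \qed
\end{proof}

To model universes we need two more principles.

\begin{lemma}\label{lem:principles}
The forcing logic has the following properties.
\begin{enumerate}
\item (Inductive definitions.) Every family of rules
  \[ \sigma_r\wedge\bigl(\forall b.\ \pi_{r,b}\to I(d_{r,b})\bigr)\to I(c_r), \]
  with $\sigma_r,\pi_{r,b}:\Omega_i$ and all index types in $\Univ_i$,
  generates an $\Omega_i$-valued predicate $I$. Its induction principle is
  valid for predicates of every level.
\item (Unique choice.) Let $U_a:\Omega_i$, let $Q$ range over
  $\Omega_i$-valued predicates on some type, and let $\rho_a(Q)$ be truth
  values of any level. Suppose that
  \[ \forall a,Q,Q'.\ \rho_a(Q)\to(\rho_a(Q')\leftrightarrow Q\equiv Q')
     \quad\text{and}\quad \forall a.\ U_a\to\exists Q.\,\rho_a(Q). \]
  Then there is a family $(Q_a)_a$ with $\forall a.\ U_a\to\rho_a(Q_a)$.
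\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, define $I(c)(p)$ as an inductive family with two
constructors. One is gluing. The other produces $I(c_r)(p)$ from
$\sigma_r(p)$ and $\Pi_b\Pi_{q\geq p}\,\pi_{r,b}(q)\to I(d_{r,b})(q)$. The
arguments of both constructors restrict along $q\geq p$, so $I(c)$ is
monotone. If $p$ forces that $I'$ is closed under the rules, then induction
on the family gives $I(c)(q)\to I'(c)(q)$ for all $q\geq p$.

For the second claim, let $p$ force both hypotheses. We fix $a$, omit it from
the notation, and construct $Q$ explicitly; the construction is then a
function of $a$. Suppose that we are given a family $(q_k,Q_k)$, indexed by a
type in $\Univ_i$, such that $q_k\geq p$ forces $\rho(Q_k)$. Its
\emph{mixture} is
\[ Q(x)(r):=\Pi_k\,\Pi_{s\geq r,\ s\geq q_k}\ Q_k(x)(s). \]
This is an $\Omega_i$-valued predicate. Any common extension of $q_k$ and
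$q_l$ forces $Q_k\equiv Q_l$. Hence $q_k$ forces $Q\equiv Q_k$, and therefore
$\rho(Q)$.

Now, from a proof that $q\geq p$ forces $\exists Q.\,\rho(Q)$ we can compute
a single $Q$ such that $q$ forces $\rho(Q)$. We use recursion on $J$: in the
gluing case we take the mixture of the recursive results, and glue. Finally,
every pair of a list $q\geq p$ and an element of $U(q)$ gives such a $Q$. If
we take the mixture over all these pairs, then $p$ forces $U\to\rho(Q)$. \qed
\end{proof}

\subsection{Realisability with Oracles}

We now carry out Allen's construction~\cite{allen} inside the forcing logic.
Assume that finitely many functions $g$ of that logic are given. Extend the
raw, untyped terms of \thML\ by a constant $\mathsf g$ for each of them. Let
$\approx$ be the congruence generated by the computation rules and by
$\mathsf g\,\overline n\approx\overline m$ whenever $g(n)=m$. The rewrite
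system is orthogonal, and the usual proof of the Church--Rosser property
needs only intuitionistic arithmetic. Thus constructors are injective and
disjoint up to $\approx$.

Fix the finitely many universes that occur in the derivations at hand, and
renumber them as $U_0,\dots,U_{l-1}$. We treat the judgement that $A$ is a
type as $A:U_l$. For $i\leq l$ we define $\tau_i(T,E):\Omega_{i+2}$, where
$T$ is a closed term and $E$ is an $\Omega_{i+1}$-valued binary relation on
closed terms. It says that $T$ is a type of level $i$ with equality $E$. The
definition is inductive (Lemma~\ref{lem:principles}): $\tau_i(T,E)$ holds if
$T$ is convertible to a term in the following list and $E(c,c')$ is
equivalent to the stated condition for all $c,c'$.
\begin{itemize}
\item $\N$: both $c$ and $c'$ convert to the same numeral. Finite types are
  similar.
\item $U_j$ for $j<i$: $\exists E'.\ \tau_j(c,E')\wedge\tau_j(c',E')$.
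\item $a=_Ab$, provided that $\tau_i(A,P)$, $P(a,a)$ and $P(b,b)$:
  $c\approx\mathsf{refl}\approx c'$ and $P(a,b)$.
\item $A+A'$, provided that $\tau_i(A,P)$ and $\tau_i(A',P')$: the terms $c$
  and $c'$ convert to the same injection applied to related terms.
\item $\Pi_{x:A}B$, $\Sigma_{x:A}B$ and $\mathsf W_{x:A}B$, provided that
  $\tau_i(A,P)$ and that for some family $(Q_a)_a$
  \[ \forall a,a'.\ P(a,a')\to\tau_i(B[a],Q_a)\wedge\tau_i(B[a'],Q_a). \]
  For $\Pi$ the condition is $\forall a,a'.\ P(a,a')\to Q_a(c\,a,c'a')$. For
  $\Sigma$ it is that $c\approx(a,b)$ and $c'\approx(a',b')$ with $P(a,a')$
  and $Q_a(b,b')$. For $\mathsf W$ it is the least relation $E$ that holds
  whenever $c\approx\sup(a,u)$, $c'\approx\sup(a',u')$, $P(a,a')$ and
  $\forall b,b'.\ Q_a(b,b')\to E(u\,b,u'b')$.
\end{itemize}
We say that $a$ \emph{realises} $A$ if $\tau_l(A,E)$ and $E(a,a)$ for some
$E$.

\begin{lemma}\label{lem:sound}
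If \thML\ derives $a:A$ in the empty context, then \thB\ proves it valid that
$a$ realises $A$.
\end{lemma}
\begin{proof}
This is Allen's soundness theorem, and we check that the forcing logic
supports its proof. Induction on $\tau_i$, together with the Church--Rosser
property, shows that $T$ determines $E$ up to $\equiv$. Further inductions
show that $E$ is a partial equivalence relation that respects $\approx$, and
that $\tau_i$ implies $\tau_{i+1}$.

Call two closed substitutions $\gamma,\gamma'$ for a context \emph{related}
if, for each entry $x:A$, the types $A\gamma$ and $A\gamma'$ have a common
equality that relates $x\gamma$ and $x\gamma'$. A judgement $a=b:A$
\emph{holds} if, for all related $\gamma,\gamma'$, the types $A\gamma$ and
$A\gamma'$ have a common equality that relates $a\gamma$ and $b\gamma'$. We
show that derivable judgements hold, by an external induction on derivations.

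The structural and equality rules follow from the facts just listed. The
introduction rules, equality reflection and the non-recursive elimination
rules restate the clauses above. The computation rules hold because
equalities respect $\approx$. Elimination for $\N$ follows by induction on
the numeral, and elimination for $\mathsf W$ by induction on its equality.
What remains is the formation of $\Pi$, $\Sigma$ and $\mathsf W$. There the
premises give, for each $a$ with $P(a,a)$, some equality for $B\gamma[a]$.
Unique choice collects these into a family $(Q_a)_a$. By the premises and
uniqueness, $Q_a$ is also the equality of $B\gamma[a']$ and $B\gamma'[a']$
whenever $P(a,a')$, as required. \qed
\end{proof}

A closed term $u$ \emph{represents} a function $g$ if $g(n)=m$ implies
$u\,\overline n\approx\overline m$. Such a term realises $\N\to\N$. As in
Kleene's realisability, almost negative formulas realise themselves:

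\begin{lemma}\label{lem:self}
For every almost negative $K(\vec g,\vec n)$ without predicate variables
there is a closed term $r_K$ without oracle constants such that the following
is valid. If $\vec u$ represents $\vec g$, and $\vec v$ are the numerals for
$\vec n$, then the statements
\[ K(\vec g,\vec n),\qquad
   r_K\,\vec u\,\vec v\text{ realises }K^*(\vec u,\vec v),\qquad
   K^*(\vec u,\vec v)\text{ has a realiser} \]
are equivalent.
\end{lemma}
\begin{proof}
A positive formula is equivalent, in intuitionistic arithmetic and hence in
\thML, to $\exists k.\,d(\vec g,\vec n,k)=0$ with $d$ primitive recursive in
$\vec g$. By Lemma~\ref{lem:sound} it suffices to treat this form. A realiser
provides a witness $k$. Conversely, if there is a witness, then an unbounded
search written with a fixed-point combinator converts to the least one, and
we pair it with $\mathsf{refl}$.

We continue by induction on $K$. We use a pair for $\wedge$, an abstraction
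over the number for $\forall$, and the constant function with value
$r_{K_2}\vec u\,\vec v$ for $K_1\to K_2$. If $K_1\to K_2$ has a realiser and
$K_1$ is true, then we apply the realiser to $r_{K_1}\vec u\,\vec v$ and see
that $K_2$ is true. The other cases are immediate. \qed
\end{proof}

Let $e$ be a closed term without oracle constants, and $s$ a list. We write
$e^s(k)=m$ if $e\,\mathsf g\,\overline k$ converts to $\overline m$ using no
oracle equations except $\mathsf g\,\overline\jmath\approx\overline{s_j}$ for
$j$ less than the length of $s$. This is a positive formula in $s,k,m$. We
write $e^g(k)=m$ if it holds for some initial segment $s$ of $g$.

\begin{proposition}\label{prop:program}
Let $H(g)$ be almost negative, let $\Psi(g,f)$ be any formula of \thZ, and
suppose \thZ\ proves $\forall g.\ H(g)\to\exists f.\,\Psi(g,f)$. Then there
is a term $e$ such that \thB\ proves the following statements valid, for
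every $R$.
\begin{enumerate}
\item If $g$ is a function with $H(g)$, then $e^g$ is a function.
\item If $g,f,h$ are functions with $H(g_n)$ and $f_n=e^{g_n}$ for all $n$,
  then $K(g,f,h)$. Here $K$ is any almost negative formula for which \thZ\
  proves \[(\forall n.\,\Psi(g_n,f_n))\to K(g,f,h).\]
\end{enumerate}
The second claim also holds for several formulas $\Psi$ at once, each with
its own term $e$ and variables $g,f$.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:aczel} gives a closed term
$t:\Pi_{g:\N\to\N}\,H^*(g)\to\N\to\N$ of \thML, together with a proof of
$\Pi_g\Pi_{w:H^*(g)}\sem{\Psi(\iota g,\iota(t\,g\,w))}$. We put
$e:=\lambda g.\,t\,g\,(r_H\,g)$. This term does not depend on $K$.

If $H(g)$ holds, then $e\,\mathsf g$ realises $\N\to\N$ by
Lemmas~\ref{lem:sound} and~\ref{lem:self}. So each
$e\,\mathsf g\,\overline k$ converts to a unique numeral, and the conversion
uses finitely many oracle equations. This is the first claim.

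For the second claim, Theorem~\ref{thm:aczel} and the property of $t$ give a
closed term of type
\[ \Pi_{g,f,h}\ \Pi_{w:\Pi_nH^*(g_n)}\
   \bigl(\Pi_{n,k}\ f_n(k)=t\,g_n\,(w\,n)\,k\bigr)\to K^*(g,f,h). \]
We apply it to the constants $\mathsf g,\mathsf f,\mathsf h$, to
$w:=\lambda n.\,r_H\,\mathsf g_n$, and to $\lambda n\,k.\,\mathsf{refl}$. The
term $\mathsf g_{\overline n}$ represents $g_n$, so $w$ realises its type by
Lemma~\ref{lem:self}. If $f_n(k)=m$, then we can substitute
$\mathsf g_{\overline n}$ for the oracle constant in the conversion that
witnesses $e^{g_n}(k)=m$. This gives
\[ t\,\mathsf g_{\overline n}\,(w\,\overline n)\,\overline k\;\approx\;
   e\,\mathsf g_{\overline n}\,\overline k\;\approx\;\overline m\;\approx\;
   \mathsf f_{\overline n}\,\overline k , \]
so the last argument realises its type too. Hence
$K^*(\mathsf g,\mathsf f,\mathsf h)$ has a realiser, and $K(g,f,h)$ holds.
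For several formulas $\Psi$ we repeat the arguments $g,f,w$ and the equation
once for each. \qed
\end{proof}

\subsection{Constructing the Twin}\label{sec:twin}

Let $F$ be an operation with almost negative domain $\theta$. We apply
Proposition~\ref{prop:program} to
\[ H(g):=\theta([g])\qquad\text{and}\qquad
   \Psi(g,f):=\theta([g])\wedge[f]\equiv F([g]). \]
With the resulting term $e$ we define the positive formula
\[ \widehat F(X)(n)\;:=\;\exists s,k.\ (s\text{ samples }X)\wedge e^s(k)=n+1. \]

\begin{lemma}\label{lem:independent}
It is valid that $[e^g]\equiv\widehat F([g])$ for every function $g$ with
$\theta([g])$.
\end{lemma}
\begin{proof}
Initial segments of $g$ sample $[g]$, so $[e^g]$ is contained in
$\widehat F([g])$. Conversely, let $s$ sample $[g]$ and let $e^s(k)=n+1$. The
function $g':=s\cdot g$ enumerates $[g]$, so $H(g')$ holds, and we have
$[e^{g'}](n)$. Because $F$ is single-valued, \thZ\ proves that
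$\forall m.\,\Psi(g_m,f_m)$ implies
\[ [g_0]\equiv[g_1]\to[f_0]\equiv[f_1]. \]
This formula is almost negative. Applying Proposition~\ref{prop:program} to
the sequence $g,g',g',\dots$ we get $[e^g]\equiv[e^{g'}]$, and hence
$[e^g](n)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We write the proof for a law with one operation. For any other number, each
hypothesis is treated in the same way.

Assume first that $\theta$ is almost negative. Let $K(g,f,h)$ be the almost
negative formula
\[ \Tarski_\varphi([h])\wedge
   \bigl(\forall n.\ [g_n]\equiv X^{[h]}_n\wedge[f_n]\equiv Y^{[h]}_n\bigr)
   \;\to\;[h]\code\varphi . \]
Then \thZ\ proves that $\forall n.\,\Psi(g_n,f_n)$ implies $K(g,f,h)$.
Indeed, under these assumptions $X^{[h]}$, $Y^{[h]}$ and $P^{[h]}$ are
enumerable predicates that satisfy the hypothesis of the law. So they satisfy
$\varphi$, and the truth clauses give $[h]\code\varphi$.

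Now we argue in \thB. Let $X,Y,P$ be any predicates with $\theta(X_n)$ and
$Y_n\equiv\widehat F(X_n)$ for all $n$. We force with
$R:=\tr_\varphi(X,Y,P)$. By absoluteness, these assumptions and
$\Tarski_\varphi(R)$ are valid.

In the forcing logic we have a function $h$ with $[h]\equiv R$, and so
$X^{[h]}\equiv X$ and $Y^{[h]}\equiv Y$. Put $g_n(k):=j+1$ if
$h(k)=\code{X(\langle n,j\rangle)}+1$, and $g_n(k):=0$ if there is no such
$j$. Then $g_n$ enumerates $X_n$, so $H(g_n)$ holds and $f_n:=e^{g_n}$ is a
function. By Lemma~\ref{lem:independent} it enumerates $\widehat F(X_n)$,
which is $Y_n$. Proposition~\ref{prop:program} gives $K(g,f,h)$, and we have
just verified its premises. Hence $R\code\varphi$ is valid. By absoluteness
it is true, which means that $\varphi(X,Y,P)$ holds.

Finally, let $\theta$ be arbitrary. The operation $G(R):=F(X^R)$ has the
almost negative domain $\Tarski_\theta(R)\wedge R\code\theta$. We put
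$\widehat F(X):=\widehat G(\tr_\theta(X))$. A provable law of $F$ becomes a
provable law of $G$ if we substitute $X^{R_n}$ for $X_n$. We transfer that
law to \thB\ and instantiate it with $R_n:=\tr_\theta(X_n)$. \qed
\end{proof}

\section{Relation to the Quotient Inductive-Inductive Types}\label{sec:qiits}

A twin acts on arbitrary predicates. We now show, in \thT, that it preserves
those which come from the QIITs.

\subsection{Partial Functions}

For $x:A_\bot$ we call $a$ a \emph{value} of $x$ if $x=\eta(a)$. We use the
following results of Altenkirch et al.~\cite[Sects.~3.1 and~3.3]{adk}. A
property holds on $A_\bot$ if it holds of $\bot$ and of each $\eta(a)$, and
is preserved by least upper bounds of increasing sequences. The element $a$
is a value of $x$ exactly if $\eta(a)\sqsubseteq x$. The element $\bot$ has
no value, the only value of $\eta(a)$ is $a$, and the values of $\bigsqcup s$
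are those of the elements $s_n$.

Call a predicate on $A$ \emph{represented} if it describes the values of some
$x:A_\bot$. Let $\Sier$ be the class of propositions that are represented
when $A=\mathbf 1$.

\begin{lemma}\label{lem:sierpinski}
\begin{enumerate}
\item We have $x\sqsubseteq y$ if and only if every value of $x$ is a value
  of $y$.
\item $\Sier$ contains the decidable propositions and is closed under
  $\wedge$, $\vee$ and $\exists n{:}\N$.
\item A predicate $P$ on $\N$ is represented if and only if it holds of at
  most one number and each $P(m)$ is in $\Sier$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first claim, one direction is transitivity, and the other is an
induction on $x$. It follows that representing elements are unique. So an
increasing sequence of represented predicates lifts to $A_\bot$ without
choice, and its union is represented.

For the second claim fix $Q\in\Sier$. The propositions $P$ for which
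$P\wedge Q$ and $P\vee Q$ are in $\Sier$ include falsity and truth, and are
closed under increasing unions. By induction they include all of $\Sier$. A
countable disjunction is the increasing union of its finite parts.

For the third claim, ``only if'' is an induction on the representing element.
For the converse, let $Q$ be a represented predicate and let $S\in\Sier$
imply that $Q$ is empty. Then $\lambda j.\,Q(j)\vee(j=m\wedge S)$ is
represented, by induction on $S$. Using this $k$ times we see that the
restriction of $P$ to numbers below $k$ is represented, and $P$ is the
increasing union of these restrictions. \qed
\end{proof}

We identify a partial function on $\N$ with its graph. By countable choice,
the graphs of functions $\N\to\mathrm D(\N)/{\sim}$ are, in \thZ, exactly the
enumerable single-valued relations. Single-valuedness is almost negative. An
\emph{operation on partial functions} is an operation with almost negative
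domain whose arguments and results are provably single-valued. By pairing,
this includes operations with countably many arguments.

\begin{theorem}\label{thm:partial}
In \thT, the twin of an operation on partial functions maps each element of
$\N\to\N_\bot$ in its domain to an element of $\N\to\N_\bot$, and it is
monotone and $\omega$-continuous on that domain. The represented predicates
form the least class of partial elements that contains the undefined one and
is preserved by these twins.
\end{theorem}
\begin{proof}
That the result is single-valued is a law, so it holds for $\widehat F$. The
formula $\widehat F$ is positive. By Lemma~\ref{lem:sierpinski} it therefore
maps $\Sier$-valued graphs to $\Sier$-valued graphs, and these are the graphs
of functions $\N\to\N_\bot$. Positive formulas are monotone and commute with
increasing unions, so the first part of the lemma gives continuity.

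Constants $\eta(m)$ and the least upper bound of an increasing sequence are
operations on partial functions. Their defining properties are laws, so their
twins are again constants and unions. A class that these twins preserve
contains every represented predicate, by induction. \qed
\end{proof}

\subsection{Real Numbers}

Let $\Rd$ be the type of Dedekind reals with cuts in $\Prop$. We regard $\Rc$
as a subset of $\Rd$. It is a subfield that is closed under $\min$, $\max$
and limits of sequences with a modulus of
convergence~\cite[Sect.~11.3]{hott}. It is also the least subset that
contains the rationals and is closed under such limits~\cite{booij}.

We identify a sequence $x$ of reals with its \emph{diagram}, the predicate
$q<x_n<r$ on triples of a number $n$ and rationals $q,r$. The axioms for
Dedekind cuts make ``$X$ is a diagram'' an almost negative formula. In \thZ\
every Dedekind real is given by a Cauchy sequence, and every diagram is
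enumerable. An \emph{operation on reals} is an operation with almost negative
domain whose arguments and results are provably diagrams. For example, the
domain may be given by countably many polynomial equations and inequalities.

\begin{theorem}\label{thm:reals}
In \thT, the twin of an operation on reals maps each element of $\N\to\Rc$ in
its domain to an element of $\N\to\Rc$. Moreover, $\Rc$ is the least subset
of $\Rd$ that contains $0$ and is preserved by these twins.
\end{theorem}
\begin{proof}
Let $x:\N\to\Rc$ lie in the domain, with diagram $X$. By
Theorem~\ref{thm:main}, $\widehat F(X)$ is a diagram. Let $y:\Rd$ be one of
the reals that it describes. We cannot choose rational approximations to $y$,
so we average over all of them with a partition of unity.

For every positive formula $\pi(X,\vec n)$ there is a function $d_\pi$ with
values in $\Rc\cap[0,1]$ such that $d_\pi(\vec n)>0$ if and only if
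$\pi(X,\vec n)$. For an equation we take $0$ or $1$. For the atom $q<x_n<r$
we take $\max(0,\min(1,x_n-q,r-x_n))$. We use $\min$ for $\wedge$ and bounded
$\forall$, $\max$ for $\vee$, and $\sum_k2^{-k-1}d(\vec n,k)$ for
$\exists k$. In particular there is a $d$ such that $d(q,r)>0$ if and only if
$q<y<r$.

Let $q_0,q_1,\dots$ list the rationals, let $\varepsilon>0$ be rational, and
put
\[ w_i:=\frac{2^{-i}\,d(q_i-\varepsilon,q_i+\varepsilon)}{1+|q_i|},\qquad
   w:=\sum_iw_i,\qquad v:=\sum_iw_iq_i . \]
Both series are dominated by $\sum_i2^{-i}$, so $w$ and $v$ lie in $\Rc$.
Some $q_i$ is within $\varepsilon$ of $y$, so $w>0$. We have
$w_i|q_i-y|\leq w_i\varepsilon$, since the opposite strict inequality would
give both $w_i>0$ and $|q_i-y|>\varepsilon$. Summing up, we get
$|v/w-y|\leq\varepsilon$. The number $v/w\in\Rc$ is a function of
$\varepsilon$, so $y$ is a limit with a modulus and lies in $\Rc$.

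Rational constants are operations on reals, and so is the limit of a sequence
with $|x_n-x_{n+1}|\leq2^{-n}$. As before their twins are constants and
limits, which gives the second claim. \qed
\end{proof}

\subsection{Passing from One Type to the Other}

The cuts of an element of $\Rc$ take values in $\Sier$~\cite{gilbert}. The
proof of Theorem~\ref{thm:partial} therefore also covers operations from
reals to partial functions.

The opposite direction fails. Consider the Dedekind reals whose cuts take
values in $\Sier$, which the HoTT book suggests as a predicative
option~\cite[Sect.~11.2]{hott}. If the identity operation on diagrams mapped
$\Sier$-valued predicates into $\Rc$, then these reals would coincide with
$\Rc$. The following model separates them, and so exhibits a structure of the
kind that Lubarsky~\cite[Sect.~7]{lubarsky} asks about. Recall that in
sheaves on a space the Dedekind reals are the continuous real
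functions~\cite{fh}, and that an open set is semidecidable if it is locally a
countable union of relatively clopen sets.

\begin{proposition}
In sheaves on a suitable space there is a Dedekind real $\xi$ such that
$q<\xi$ and $\xi<q$ are semidecidable for each rational $q$, but $\xi$ is not
a section of the least Cauchy complete subsheaf that contains the rationals.
\end{proposition}
\begin{proof}
Let $Y$ be the set of rational sequences $y$ that have a limit $\pi(y)$ with
$|y_n-\pi(y)|<2^{-n}$ for all $n$, topologised by initial segments. The map
$\pi:Y\to\R$ is a continuous surjection. It is open, because the image of a
basic open set is a finite intersection of open intervals. Define
$\xi:Y\sqcup\R\to\R$ as $\pi$ on $Y$ and the identity on $\R$. Give
$Y\sqcup\R$ the topology generated by the open subsets of $Y$, the sets
$\xi^{-1}(I)$ for open intervals $I$, and the sets $Y\cup\{q\}$ for rational
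$q$. Then $\xi$ is continuous.

The set $\{\xi>q\}$ is clopen in $\{\xi\neq q\}$. All remaining points lie in
$Y\cup\{q\}$, and there it is the union of the sets
$\{y\mid y_n>q+2^{1-n}\}$. These are clopen in $Y\cup\{q\}$, because they are
clopen in $Y$ and miss $\{\xi<q+2^{-n}\}$. So $q<\xi$ is semidecidable, and
by symmetry so is $\xi<q$.

Let $C$ be the sheaf of continuous functions that are constant near each
irrational point of the summand $\R$ in their domain. It contains the
rationals but not $\xi$. Take $f\in C(\xi^{-1}(I))$. Every neighbourhood of a
point $a\in\R$ contains $\pi^{-1}(a)$, so $f=\bar f\circ\xi$ for some
$\bar f:I\to\R$. Since $\pi$ is an open surjection, $\bar f$ is continuous.
It is constant near each irrational, so its range is countable, and by the
intermediate value theorem it is constant. A limit of a sequence in
$C(\xi^{-1}(I))$ is thus constant as well. The sets $\xi^{-1}(I)$ form a
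neighbourhood base at each irrational point, so $C$ is Cauchy complete. \qed
\end{proof}

\section{Applications}\label{sec:applications}

We give three examples of how existing developments can be reused without
inspecting their proofs.

\subsection{Domains and Recursive Functions}

Altenkirch et al.\ ask how much domain theory can be carried over to their
setting. Consider an algebraic domain with a countable basis and a decidable
order on it. The statement that $X$ is an ideal of the basis is almost
negative. In \thZ\ the ideals generated by chains are the enumerable ones. In
\thT\ we use the $\Sier$-valued ideals instead, which are closed under
increasing unions by Lemma~\ref{lem:sierpinski}.

By Theorem~\ref{thm:main} and that lemma, every map between such domains that
is definable in \thZ\ has an $\omega$-continuous twin on the $\Sier$-valued
ideals. Function spaces of effectively given Scott domains are of this form,
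so higher types and fixed-point operators are included. A denotational
semantics is a constant operation that lists the denotations of all programs,
and its soundness and adequacy are laws. Partial streams of numbers are
another instance: they are the ideals of finite lists under the prefix order,
and filtering is a positive formula.

\subsection{Unique Existence in Analysis}

With countable choice one can factor the characteristic polynomial of a real
symmetric matrix as $\prod_i(t-\lambda_i)$ with
$\lambda_1\leq\dots\leq\lambda_n$, and this list is unique. The usual proof
goes through the fundamental theorem of algebra, which fails for the Dedekind
reals without choice~\cite{fh}. Symmetry is almost negative and the
specification is arithmetical. So Corollary~\ref{cor:unique} gives the
factorisation over $\Rd$, and Theorem~\ref{thm:reals} gives it over $\Rc$.

Bridges~\cite{bridges} proves, in Bishop's setting, that a uniformly
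continuous function on $[0,1]$ has a unique best uniform approximation by a
polynomial of degree at most $n$. We describe the function by its values at
the rationals together with a modulus of continuity, which is an almost
negative condition. Optimality can be tested against rational polynomials at
rational points, so it is arithmetical. Hence the theorem holds in \thT, and
the coefficients lie in $\Rc$ if the values do.

\subsection{Existence without Uniqueness}

If a witness is not unique, then choice may really be needed.
Richman~\cite{richman-spreads} proposes to construct a \emph{spread} of
partial witnesses instead. This is always possible when the witness is
specified through its initial segments.

\begin{theorem}
Let $\theta(X)$ and $\chi(X,\sigma)$ be arithmetical. Suppose \thZ\ proves
that for every enumerable $X$ with $\theta(X)$ there is an $f:\N\to\N$ all of
whose initial segments satisfy $\chi(X,-)$. Then there is an arithmetical
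formula $W(X,\sigma)$ for which \thB\ proves the following, for every $X$
with $\theta(X)$: the empty list is in $W$, and every list in $W$ satisfies
$\chi$ and has a one-step extension in $W$.
\end{theorem}
\begin{proof}
As at the end of Sect.~\ref{sec:twin} we may assume that $\theta$ is almost
negative. Apply Proposition~\ref{prop:program} to $\theta([g])$ and to the
formula $\Psi(g,f)$ which says that all initial segments of $f$ satisfy
$\chi([g],-)$. Let $W(X,\sigma)$ say that some $s$ samples $X$ and has
$e^s(k)=\sigma_k$ for every position $k$ of $\sigma$. The empty list is in
$W$.

We force with $\tr_\chi(X)$, and get an enumeration $h$ of this predicate and
from it an enumeration $g$ of $X$. Let $s$ witness $W(X,\sigma)$. Then
$e^{s\cdot g}$ is a function that extends $\sigma$, and all of its initial
segments are in $W$. Let $K$ say that, if $\Tarski_\chi([h])$ and
$[g_0]\equiv X^{[h]}$, then $[h]\code{\chi(\sigma')}$ for all initial
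segments $\sigma'$ of $f_0$. Applying the proposition to $K$ and the constant
sequence $s\cdot g$ gives $\chi(X,\sigma)$. Both conclusions are
arithmetical, so they are true by absoluteness. \qed
\end{proof}

Nothing is lost in this reformulation, because dependent choice recovers $f$
from $W$.

\section{Discussion and Further Work}\label{sec:discussion}

We have shown that one limit constructor is enough to recover the operations
that dependent choice defines on partial functions and on reals, together
with their arithmetical properties.

Laws cannot be allowed to quantify freely over functions. With choice, every
Dedekind real is the limit of some rational sequence. With choice, if every
binary sequence is either zero or somewhere one, then every Dedekind real is
either zero or apart from zero. Both statements fail in sheaves on
$\R$~\cite{fh}. The first has an existential function quantifier in its
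conclusion, and the second has a universal one in its hypothesis.

Some questions remain. We have not shown that \thZ\ proves
$F(X)\equiv\widehat F(X)$ for an arbitrary operation, only that the twin
satisfies all provable laws of $F$. When $F$ has an arithmetical
specification, this determines the twin. In general one might try
realisability with truth. Furthermore, our conclusions hold in homotopy type
theory, but the proofs that we transform may not use univalence or
propositional resizing. Coquand et al.~\cite{chs} report a constructive model
of univalence and dependent choice due to Sattler, and composing with it may
remove the first restriction. Finally, it would be interesting to know which
other infinitary QIITs have a closure property like that of $A_\bot$ and
$\Rc$.

\end{document}
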